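\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\claimbox}{$\diamond$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\core}{\operatorname{core}}
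\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PSL}{\operatorname{PSL}_2(\C)}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Kleinian groups in concordance classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a finitely generated Kleinian group to every compact oriented $3$-manifold whose boundary is connected of genus at least two, and prove that it is invariant under rational homology cobordism rel boundary.
For a hyperbolic manifold whose fundamental group is residually torsion-free nilpotent, the invariant is the fundamental group itself.
We deduce that string links with residually nilpotent groups are classified up to isotopy by their Milnor invariants.
The same construction applies to twisted Milnor pairings.
It shows that, modulo the rational derived series, a topological concordance from a hyperbolic fibered knot with irreducible Alexander polynomial to an arbitrary knot embeds the first knot group in the image of the second.
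\end{abstract}
\maketitle

\section{Introduction}
In 1981, Gordon asked whether a knot that is minimal under ribbon concordance lies below every knot concordant to it~\cite[Question 6.1]{Gordon}.
For the unknot this is the slice-ribbon conjecture.
A positive answer for fibered knots would imply Baker's conjecture that concordant tight fibered knots are equal~\cite{Baker}.
Much is now known about ribbon concordances~\cite{Agol,AgolRen,BHS}, and minima have been sought at the level of knot homologies~\cite{Lobb}.
For a general topological concordance, the classical constraints concern nilpotent quotients~\cite{Stallings} and Lagrangians of twisted pairings~\cite{KirkLivingston,COT}.
Conway and Nagel expressed the twisted Milnor pairing of a fibered $3$-manifold through the intersection form and the monodromy of the fiber, with Baker's conjecture and the concordance of links in view~\cite{ConwayNagel}.

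The aim of this paper is to show that such Lagrangians contain much more than the vanishing of signatures.
When the coefficients are the regular representation of a large enough group, a Lagrangian of the twisted intersection form of a surface determines a hyperbolic $3$-manifold.
The fundamental group of this manifold behaves like a minimum of the concordance class.

\subsection{The Kleinian core of a \texorpdfstring{$3$}{3}-manifold}
Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 2$.
A \emph{filling} of $\Sigma$ is a compact connected oriented $3$-manifold $V$ with an identification $\partial V=\Sigma$.
We call $V$ \emph{hyperbolic} if it is irreducible and $\pi_1(V)$ contains no $\Z^2$.
We write $\ol\pi(V)$ for the largest residually torsion-free nilpotent quotient of $\pi_1(V)$.

Given a prime $p$, a \emph{$p$-equivalence} between two fillings is an isomorphism between the pro-$p$ completions of their fundamental groups that commutes with the maps from $\pi_1(\Sigma)$.
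By Stallings' theorem~\cite{Stallings}, a topological $\Z/p$-homology cobordism rel boundary induces a $p$-equivalence.
A rational homology cobordism does so for all but finitely many $p$.

\begin{theorem}\label{thm:Core}
Every filling $V$ determines a finitely generated subgroup $\core(V)\subset\ol\pi(V)$, which contains the image of $\pi_1(\Sigma)$ and has the following properties.
\begin{enumerate}
\item For every conformal structure on $\Sigma$, there is a discrete faithful representation $\core(V)\to\PSL$ whose limit set has zero area, and whose domain of discontinuity is equivariantly biholomorphic to the $\core(V)$-cover of $\Sigma$.
\item A $p$-equivalence between $V$ and $V'$ induces an isomorphism $\core(V)\cong\core(V')$ that commutes with the maps from $\pi_1(\Sigma)$.
In particular, the core is an invariant of rational homology cobordism rel boundary.
\item If $V$ is hyperbolic and $\pi_1(V)$ is residually torsion-free nilpotent, then $\core(V)=\pi_1(V)$.
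\end{enumerate}
\end{theorem}

Thus a single Kleinian group embeds in $\ol\pi(V')$ for every $V'$ in the homology cobordism class of $V$.

\subsection{Rigidity and Milnor invariants}
Stallings' theorem says that a homology cobordism preserves a completion of the fundamental group.
Our second result says that the discrete group inside the completion is preserved as well.

\begin{theorem}\label{thm:Rigidity}
Let $V_0$ be a hyperbolic filling whose fundamental group is residually $p$, and let $V_1$ be any filling that is $p$-equivalent to $V_0$.
Inside the common pro-$p$ completion, $\pi_1(V_0)$ is contained in the image of $\pi_1(V_1)$.
If $V_1$ is also hyperbolic with residually $p$ fundamental group, then the identity of $\Sigma$ extends to a homeomorphism $V_0\to V_1$.
\end{theorem}

The Milnor invariants of a string link are concordance invariants, and they are equivalent to its action on the nilpotent quotients of a free group~\cite{HabeggerLin}.
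Artin's theorem implies that they classify pure braids.
They cannot see the intersection $\gamma_\omega$ of the lower central series of the group of a string link.
When $\gamma_\omega$ is trivial, they see everything.

\begin{corollary}\label{cor:Milnor}
Let $L$ and $L'$ be string links in $D^2\times I$ with at least two components and the same Milnor invariants.
If the group of $L$ is residually nilpotent, then it embeds in the group of $L'$ modulo $\gamma_\omega$.
If both groups are residually nilpotent, then $L$ and $L'$ are isotopic.
\end{corollary}

\begin{example}
For two handlebodies, Theorem~\ref{thm:Rigidity} is classical, since $\pi_1(\Sigma)$ then surjects onto both groups.
To go beyond this case, attach a solid torus to a genus two handlebody along an annulus so as to realise the group $\langle a,b,c\mid a^2b^2c^3\rangle$.
This gives a hyperbolic filling which is not a handlebody.
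Its group is parafree~\cite{JaikinMorales}, so it is residually $p$ for every $p$.

A disconnected boundary without spheres or tori can be made connected by attaching $1$-handles.
This preserves the hypotheses, and a homeomorphism rel boundary can be isotoped to preserve the cocores.
Hence convex cocompact hyperbolic manifolds with nonempty boundary and residually $p$ groups are homeomorphic as soon as they are $\Z/p$-homology cobordant rel boundary.
Every finitely generated Kleinian group is virtually residually $p$ for almost all $p$, because it is linear.
\end{example}

\subsection{Knots concordant to a fibered knot}
Let $W$ be the exterior of a locally flat concordance between knots $J,K\subset S^3$, whose exteriors are $X_J$ and $X_K$.
If the concordance is ribbon, with $J$ at the lower end, then $\pi_1(X_J)\to\pi_1(W)$ is injective and $\pi_1(X_K)\to\pi_1(W)$ is surjective~\cite{Gordon}.
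In particular, the first group embeds in the image of the second.
For a general concordance, we let $\Pi$ be the quotient of $\pi_1(W)$ by the intersection of its rational derived series.

A fibered knot $J$ with fiber $F$ is \emph{anisotropic} if $H_1(F;\Q)$ has no nonzero isotropic subspace that is invariant under the monodromy.
This holds if $\Delta_J$ is irreducible, and also if $|\sigma(J)|=2g(J)$.

\begin{theorem}\label{thm:Knots}
Let $J$ be an anisotropic hyperbolic fibered knot, and consider any locally flat concordance from $J$ to any knot $K$.
Then $\pi_1(X_J)\to\Pi$ is injective, and its image is conjugate to a subgroup of the image of $\pi_1(X_K)$.
\end{theorem}

The point is that nothing is assumed about $K$, which need not be fibered or hyperbolic and may have larger genus.

\begin{remark}
Two questions are left open.
Theorem~\ref{thm:Knots} does not produce a ribbon concordance, so it does not answer Gordon's question itself.
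We also do not prove that the core in Theorem~\ref{thm:Core} is always geometrically finite.
\end{remark}

\subsection{Lagrangians that are algebras}
A cocycle of a group $G$ with values in $\ell^2G$ is the gradient of a function of finite energy on $G$, and such functions can be composed with Lipschitz maps.
A Lagrangian that comes from the cohomology of a group therefore has a nonlinear structure, in the spirit of the boundary algebras of Bourdon and Pajot~\cite{BourdonPajot}.
We show that this structure suffices to run the dipole argument by which Hilbert and Courant uniformised planar surfaces~\cite{Courant}, now on infinitely many components at once.
Energy is measured only on these components, which recalls Schramm's transboundary extremal length~\cite{Schramm}.

The proof of Theorem~\ref{thm:Knots} borrows three further ideas.
These are the planarity argument of Casson and Gordon~\cite{CassonGordon}, the doubling of a group along a subgroup as in~\cite{LongNiblo}, and the equality case in the contraction of Thurston's skinning map~\cite{McMullen}.

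\subsection*{Organisation}
Section~\ref{sec:Prelim} collects facts about coefficients.
Section~\ref{sec:Uniformisation} proves the uniformisation theorem.
Section~\ref{sec:Core} constructs the core and proves Theorems~\ref{thm:Core} and~\ref{thm:Rigidity} and Corollary~\ref{cor:Milnor}.
Section~\ref{sec:Fibered} proves Theorem~\ref{thm:Knots}.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{Coefficients}
\label{sub:Coefficients}
We set up notation and state the results on ranks that will be used.
A general reference is~\cite{LueckBook}.
\medbreak
A countable group $G$ acts on $\ell^2G$ by $(s\cdot\xi)(\gamma)=\xi(\gamma s)$.
Let $\cN G$ be the von Neumann algebra that this action generates, let $\cU G$ be the algebra of affiliated operators, and let $\cD G$ be the division closure of $\Q G$ in $\cU G$.
A closed subspace of $(\ell^2G)^n$ that is invariant under left translations is the image of a projection in $M_n(\cN G)$, and has a von Neumann dimension.
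For a subgroup $C\subset G$, an element of $\cN G$ lies in $\cN C$ if and only if it commutes with multiplication by the indicator function $1_C$.
A \emph{cocycle} is a map satisfying $c(st)=c(s)+s\cdot c(t)$.

\begin{enumerate}
\item[(R1)] If $G$ is locally indicable, then $\cD G$ is a skew field, and ranks over $\cD G$ agree with von Neumann ranks~\cite{JaikinLopez}.
\item[(R2)] Suppose that $G_n\to G$ in the space of marked groups.
The von Neumann ranks of a fixed matrix over the integral group ring of the free group converge in each of the following cases: all the groups are locally indicable~\cite{JaikinLopez}, or the $G_n$ are the quotients of $G$ by a chain of normal subgroups of finite index~\cite{LueckApprox}.
\item[(R3)] If $\Pi=G\rtimes\Z$ is locally indicable, then the skew Laurent ring $\cD G[t^{\pm1}]$ is a principal ideal domain whose Ore field is $\cD\Pi$~\cite{FriedlLueck}.
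\end{enumerate}

The double $G*_CG$ of a locally indicable group is locally indicable.
Indeed, the kernel of the folding map to $G$ acts freely on the Bass--Serre tree, so it is free.

\subsection{Specialisation}
\label{sub:Specialisation}
We explain how to transfer equations from a group to its solvable quotients.
\medbreak
Let $G$ be finitely generated, with a chain of normal subgroups whose intersection is trivial and whose quotients $G_n$ are poly-(torsion-free abelian).
Then $G$ is locally indicable and $\cD G_n$ is the Ore field of $\Q G_n$.
A skew field generated by $\Q G$ is determined by the ranks that it assigns to matrices over $\Q G$~\cite[Chapter 4]{Cohn}.
By (R2), it follows that $\cD G$ embeds in an ultraproduct of the $\cD G_n$.
Finitely many elements of $\cD G$ can therefore be \emph{specialised} to $\cD G_n$, for infinitely many $n$, in such a way that any prescribed finite set of equations and inequations remains true.

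\begin{lemma}\label{lem:NilpotentCocycles}
Let $V$ be a filling and set $G=\ol\pi(V)$.
Every cocycle on $\pi_1(V)$ with values in $\cD G$ or in $\ell^2G$ factors through $G$.
\end{lemma}
\begin{proof}
Cocycles are the solutions of a finite linear system over $\Z G$, so by (R1) it suffices to treat $\cD G$.
Suppose that $c(x)\neq0$ for some $x\in\ker(\pi_1(V)\to G)$.
Specialise $c$ to a torsion-free nilpotent quotient $Q$ of $G$, and multiply it on the right by a common denominator of its values on generators.
We obtain a homomorphism $\pi_1(V)\to\Q Q\rtimes Q$ that does not kill $x$.
The powers of the augmentation ideal $I\subset\Q Q$ intersect in zero~\cite{Jennings}, so $x$ survives in some $(\Q Q/I^k)\rtimes Q$.
This group is torsion-free nilpotent, which contradicts the choice of $x$.
\end{proof}

\section{Uniformisation}
\label{sec:Uniformisation}

\subsection{Dirichlet Lagrangians}
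In this subsection, we show that certain Lagrangians on a disconnected Riemann surface come from embeddings in the Riemann sphere $\CP$.
\medbreak
Let $S$ be a Riemann surface with countably many components.
Functions and forms take complex values, and $*$ is the Hodge star on $1$-forms.

\begin{definition}
A closed subspace $E$ of the square integrable $1$-forms on $S$ is a \emph{Dirichlet Lagrangian} if $E^\perp=*E$, and if $E$ is the closure of $d\cE$ for a vector space $\cE\subset W^{1,2}_{\mathrm{loc}}(S)$ such that
\begin{enumerate}
\item $\cE$ contains the constants and the compactly supported $W^{1,2}$ functions;
\item if $u\in\cE$ and $\phi\in C_c^\infty(\C)$, then $\ol u$ and $\phi\circ u$ belong to $\cE$.
\end{enumerate}
A union $B$ of components of $S$ \emph{splits} $E$ if $1_BE\subset E$.
A \emph{chart} on such a union is an injective holomorphic map $f\colon B\to\CP$ whose image has full measure, and such that $f^*d\phi$, extended by zero, lies in $E$ for every $\phi\in C^\infty(\CP)$.
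We do not assume that the domain of a chart splits $E$.
\end{definition}

The differentials of functions in $C_c^\infty(\C)$ are dense in $dW^{1,2}(\CP)$.
The last condition may thus be tested on either of these spaces.
We will use the following observation three times.

\begin{lemma}\label{lem:Constant}
If $m\in L^1_{\mathrm{loc}}(\C)$ satisfies $\int m\,d\phi_1\wedge d\phi_2=0$ for all $\phi_1,\phi_2\in C_c^\infty(\C)$, then $m$ is constant almost everywhere.
\end{lemma}
\begin{proof}
Take $\phi_2$ equal to a real coordinate on the support of $\phi_1$.
This shows that both distributional derivatives of $m$ vanish.
\end{proof}

\begin{theorem}\label{thm:Uniformisation}
Let $E$ be a Dirichlet Lagrangian on $S$.
\begin{enumerate}
\item Each component $S_0$ lies in the domain $B$ of a chart.
This domain is the smallest union of components that contains $S_0$ and splits $E$.
We call it a \emph{block}.
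\item Two charts on the same block differ by a M\"obius transformation.
\item Let $f\colon B\to\CP$ be a chart, and let $\psi\colon S\to S$ be quasiconformal, with $\psi^*E=E$ and $\psi(B)=B$.
Then $f\circ\psi=\Psi\circ f$ for a quasiconformal homeomorphism $\Psi$ of $\CP$.
If $\psi$ is conformal, then $\Psi$ is a M\"obius transformation.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $E$ is stable under conjugation and $E^\perp=*E$, we have
\begin{equation}\label{eq:Isotropic}
\int_S\alpha\wedge\beta=0\qquad\text{for all }\alpha,\beta\in E.
\end{equation}
Taking $\beta=\ol\alpha$ shows that $E$ contains no nonzero $(1,0)$-form.
On the other hand, every square integrable $(0,1)$-form $\eta$ is the $(0,1)$-part of an element of $E$.
Indeed, if $\eta=\alpha+*\beta$ with $\alpha,\beta\in E$, then $\eta=(\alpha+i\beta)^{0,1}$.

Choose a coordinate $z$ centred at $x\in S_0$.
Let $h$ be a function supported in the coordinate disk, smooth away from $x$, and equal to $1/z$ near $x$.
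The form $\ol\partial h$ extends smoothly by zero over $x$.
Choose $\alpha\in E$ with $\alpha^{0,1}=\ol\partial h$, and $u_n\in\cE$ with $du_n\to\alpha$.

By the Poincar\'e inequality, we may subtract constants and pass to a subsequence so that the following holds.
On each component, either $u_n$ converges in $W^{1,2}_{\mathrm{loc}}$ and almost everywhere to a primitive $u$ of $\alpha$, or $|u_n|\to\infty$ almost everywhere.
Moreover, $S_0$ is of the first kind.
On the components of the first kind, $f:=h-u$ is meromorphic with a single simple pole, at $x$.
Let $B$ be the union of those on which $f$ is not constant.

\begin{claim}
The map $f\colon B\to\CP$ is a chart.
\end{claim}
After adding compactly supported functions that tend to zero, we may assume that $u_n=u$ on a neighbourhood of the support of $h$.
Fix $\phi\in C_c^\infty(\C)$.
The function $\phi(h-u_n)$ differs from $\phi(-u_n)$ by a smooth compactly supported function, so it lies in $\cE$.
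By dominated convergence, its differential tends in $L^2$ to $f^*d\phi$ on $B$ and to zero elsewhere.
Hence $f^*d\phi\in E$.

Let $m(w)$ be the number of preimages of $w\in\C$ in $B$.
Choose a small disk $U$ around $x$ on which $f$ is injective.
As $df$ is square integrable outside $U$, the function $m-1_{f(U)}$ is integrable on $\C$.
The area formula and~\eqref{eq:Isotropic} give
\[ \int_\C m\,d\phi_1\wedge d\phi_2=\int_Bf^*d\phi_1\wedge f^*d\phi_2=0. \]
So $m$ is constant almost everywhere by Lemma~\ref{lem:Constant}.
The constant is $1$, because $f(U)$ is a neighbourhood of $\infty$.
Since $f$ is open, it is injective. \claimbox

Now let $f\colon B\to\CP$ be any chart, and set $E_B=f^*dW^{1,2}(\CP)\subset E$.
By the Hodge decomposition on the sphere, the square integrable forms on $B$ decompose as $E_B\oplus*E_B$.
As $E$ is orthogonal to $*E_B$, we get $1_BE=E_B$, so $B$ splits $E$.
If $B'$ also splits $E$, then~\eqref{eq:Isotropic} applies to $1_{B'}f^*d\phi_1$ and $f^*d\phi_2$.
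By Lemma~\ref{lem:Constant}, the indicator function of $f(B\cap B')$ is constant almost everywhere.
Thus $B'$ contains $B$ or is disjoint from it.
This proves (1).

Let $f$ and $f_1$ be charts on $B$, normalised to have a pole with polar part $1/z$ at $x$.
The function $(f-h)\circ f^{-1}$ extends smoothly to $\CP$, so $d(f-h)\in E$.
The same holds for $f_1$.
Therefore $d(f_1-f)$ is a $(1,0)$-form in $E$, and it vanishes.
So $f_1=f+c_j$ on each component $S_j$, and we may assume that $c_j=0$ on the component of $x$.
Repeat the argument at another point $y$ of that component, and set $a=f(y)$.
We find that $(f_1-a)^{-1}-(f-a)^{-1}$ is locally constant, which forces $c_j=0$ for all $j$.
This proves (2).

For (3), use the measurable Riemann mapping theorem to find a quasiconformal homeomorphism $\Psi$ of $\CP$ such that $\Psi\circ f$ and $\psi|_B$ have the same Beltrami coefficient.
Quasiconformal maps preserve null sets and $dW^{1,2}(\CP)$, so $\Psi\circ f\circ\psi^{-1}$ is a chart on $B$.
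By (2), it equals $f$ after we compose $\Psi$ with a M\"obius transformation.
If $\psi$ is conformal, then the Beltrami coefficient of $\Psi$ vanishes almost everywhere.
\end{proof}

\subsection{The Lagrangian of a group}
\label{sub:GroupLagrangian}
We obtain Dirichlet Lagrangians from homomorphisms $\pi_1(\Sigma)\to\Gamma$, where $\Gamma$ is countable and the image is infinite.
\medbreak
We treat two situations together.
In the \emph{closed case}, we set $\Sigma^\circ=\Sigma$.
In the \emph{pinched case}, we assume that $\Sigma=F\cup_\lambda F'$, where $\lambda$ is an essential separating curve through the base point, and that $\pi_1(F)$ and $\pi_1(F')$ inject into $\Gamma$.
We then set $\Sigma^\circ=\Sigma\setminus\lambda$.
In both cases, we give $\Sigma^\circ$ a complete hyperbolic metric of finite area and let $S$ be its $\Gamma$-cover, which is usually disconnected.
The square integrable $1$-forms on $S$ decompose as
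\[ \ol{dC_c^\infty}\oplus\cH\oplus*\ol{dC_c^\infty}. \]
The space $\cH$ of harmonic forms has von Neumann dimension $-\chi(\Sigma)$.
In the pinched case, the forms over $F$ make up a summand $\cH_F$ of dimension $\operatorname{area}(F)/2\pi=-\chi(F)$.

Consider the cocycles $c\colon\pi_1(\Sigma)\to\ell^2\Gamma$, and require $c(\lambda)=0$ in the pinched case.
Such a cocycle lists the periods of a closed square integrable form on $S$, which we choose to vanish near the cusps.
Let $h(c)$ be the harmonic part of this form.
Then
\begin{equation}\label{eq:Cup}
\int_Sh(c)\wedge h(c')=\langle c\cup c',[\Sigma]\rangle,
\end{equation}
where the cup product uses the bilinear pairing on $\ell^2\Gamma$.

In the closed case, $h$ is onto and its kernel is the closure of the coboundaries, by the $L^2$ de Rham theorem~\cite{Dodziuk}.
In the pinched case, $h$ is injective.
To see this, note that each component of $S$ is a hyperbolic plane.
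If $h(c)=0$, then the spectral gap of the plane shows that a primitive of our form is a constant plus an $L^2$ function.
Horoballs have infinite area, so the primitive takes the same value on all cusps of a component.
Hence $c=0$.

\begin{construction}\label{cons:Energy}
A function $v\colon\Gamma\to\C$ has \emph{finite energy} if $c_v(s):=s\cdot v-v$ lies in $\ell^2\Gamma$ for every $s\in\Gamma$.
Every cocycle $c\colon\Gamma\to\ell^2\Gamma$ has this form, with $v(s)=c(s)(1)$.
In the pinched case, we also require $c_v(\lambda)=0$.

Choose a smooth compactly supported function $\beta$ on the base component of the $\Gamma$-cover of $\Sigma$ whose translates $\gamma\beta$ sum to $1$.
In the pinched case, we ask that its support meet only the base lift of $\lambda$.
Set $u_v=\sum_\gamma v(\gamma)\,\gamma\beta$.
This function is locally constant near the cusps, and the harmonic part of $du_v$ is $h(c_v)$.
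Define
\[ \cE=\{u_v+w : v\text{ has finite energy},\ w\in W^{1,2}(S)\},\qquad E=\ol{d\cE}. \]
Then $E=\ol{dC_c^\infty}\oplus L$, where $L\subset\cH$ is the closure of the set of forms $h(c_v)$.
\end{construction}

\begin{proposition}\label{prop:GroupLagrangian}
Suppose that $\Gamma$ is locally indicable, that $[\Sigma]$ maps to zero in $H_2(\Gamma;\Q)$, and that the image of $H^1(\Gamma;\cD\Gamma)\to H^1(\Sigma;\cD\Gamma)$ has dimension $d=-\chi(\Sigma)/2$.
Then $E$ is a $\Gamma$-invariant Dirichlet Lagrangian.
In the pinched case, the closure of the projection of $L$ to $\cH_F$ has integer dimension.
\end{proposition}
\begin{proof}
Let $\phi\in C_c^\infty(\C)$.
If $v$ has finite energy, then so does $\phi\circ v$.
On the $\gamma$-translate of a fundamental domain, $|u_v-v(\gamma)|$ is bounded in terms of finitely many of the numbers $|c_v(s)(\gamma)|$.
Since $\phi$ is Lipschitz, it follows that $\phi(u_v+w)-u_{\phi\circ v}\in W^{1,2}(S)$.
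So $\cE$ has the required closure properties.

By~\eqref{eq:Cup} and the hypothesis on $[\Sigma]$, the spaces $L$ and $*L$ are orthogonal.
It remains to prove that $\dim L\geq d$.
Choose cocycles $c_1,\dots,c_d\colon\Gamma\to\cD\Gamma$ whose classes on $\Sigma$ are independent.
In the pinched case, $1-\lambda$ is invertible in $\cD\Gamma$, so we may add coboundaries to arrange that $c_i(\lambda)=0$.
As $\Gamma$ is countable, there are projections $e\in\cN\Gamma$, of trace arbitrarily close to $1$, such that all the operators $c_i(s)e$ are bounded.
Then $s\mapsto\sum_ic_i(s)e\xi_i$ is an $\ell^2$-cocycle for all $\xi_i\in\ell^2\Gamma$.
By (R1) and the properties of $h$, the harmonic parts of these cocycles span a subspace whose dimension tends to $d$ as $e\to1$.
Hence $\cH=L\oplus*L$.

These harmonic forms span a dense subspace of $L$, because they account for all of its dimension.
The projection of $L$ to $\cH_F$ therefore has dimension equal to the rank over $\cD\Gamma$ of the restrictions of the $c_i$ to $\pi_1(F)$.
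\end{proof}

\section{The core of a filling}
\label{sec:Core}

In Subsection~\ref{sub:Definition}, we define the core and prove its invariance.
In Subsection~\ref{sub:Hyperbolic}, we compute it for hyperbolic fillings.
In Subsection~\ref{sub:Kleinian}, we show that it is always a finitely generated Kleinian group.

\subsection{Definition and invariance}
\label{sub:Definition}
Fix generators $x_1,\dots,x_{2g}$ of $\pi_1(\Sigma)$.

\begin{construction}\label{cons:Core}
Let $V$ be a filling with a homomorphism from $\pi_1(V)$ to a countable group $G$.
Let $\cZ(V,G)\subset(\ell^2G)^{2g}$ be the closure of the set of tuples $(c(x_1),\dots,c(x_{2g}))$, where $c$ runs over the cocycles $\pi_1(V)\to\ell^2G$.
Let $P(V,G)\in M_{2g}(\cN G)$ be the orthogonal projection onto $\cZ(V,G)$.
Define $H(V,G)\subset G$ as the subgroup generated by the image of $\pi_1(\Sigma)$ and the supports of the entries of $P(V,G)$.

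Neither $P(V,G)$ nor $H(V,G)$ changes when $G$ is replaced by a larger group.
In particular, $H(V,G)$ lies in the image of $\pi_1(V)$.
We set
\[ \core(V):=H(V,\ol\pi(V)). \]
\end{construction}

If a subgroup $C$ contains the image of $\pi_1(\Sigma)$, then
\begin{equation}\label{eq:Criterion}
H(V,G)\subset C\quad\Longleftrightarrow\quad 1_C\cZ(V,G)\subset\cZ(V,G).
\end{equation}

\begin{remark}\label{rem:Ranks}
The equality of two such spaces is a condition on ranks.
Let $V$ and $V'$ be fillings with homomorphisms to $G$ that agree on $\pi_1(\Sigma)$.
Choose finite presentations that include the $x_j$ among the generators.
Let $A,A'$ be their Fox matrices, and let $N,N'$ be the projections to the coordinates $x_j$.
Then
\[ \dim\cZ=\rk\begin{pmatrix}A\\N\end{pmatrix}-\rk A,\qquad
\dim\ol{\cZ+\cZ'}=\rk\begin{pmatrix}A&0\\0&A'\\N&N'\end{pmatrix}-\rk A-\rk A'. \]
We have $\cZ=\cZ'$ if and only if $\delta_G:=2\dim\ol{\cZ+\cZ'}-\dim\cZ-\dim\cZ'$ vanishes.
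\end{remark}

\begin{lemma}\label{lem:Invariance}
Let $V$ and $V'$ be $p$-equivalent fillings.
Consider a continuous quotient of their common pro-$p$ completion, and let $G$ be its subgroup generated by the images of $\pi_1(V)$ and $\pi_1(V')$.
Then $H(V,G)=H(V',G)$.
\end{lemma}
\begin{proof}
Let $Q$ be a finite quotient of this pro-$p$ group.
Since $\Z_pQ\rtimes Q$ is a pro-$p$ group, cocycles with values in $\Z_pQ$ extend continuously to pro-$p$ completions.
The cocycles of $\pi_1(V)$ and of $\pi_1(V')$ therefore have the same restrictions to $\pi_1(\Sigma)$, and $\delta_Q=0$.
By (R2), we get $\delta_G=0$.
Hence $P(V,G)=P(V',G)$.
\end{proof}

\subsection{Hyperbolic fillings}
\label{sub:Hyperbolic}
For a hyperbolic filling, the smooth functions on the sphere at infinity provide enough cocycles to detect the whole group.

\begin{proposition}\label{prop:Hyperbolic}
If $V$ is hyperbolic and $\pi_1(V)\to G$ is injective, then $H(V,G)=\pi_1(V)$.
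\end{proposition}
\begin{proof}
We may assume that $G=\pi_1(V)$.
By Thurston's hyperbolisation theorem~\cite{Kapovich}, $V=(\mathbb{H}^3\cup\Omega)/G$ for a convex cocompact action of $G$ with domain of discontinuity $\Omega$.
By Ahlfors' theorem, $\Omega$ has full measure.
We use the conformal structure $\Sigma=\Omega/G$, so that $S=\Omega$.

Let $z_0\in\Omega$ be the base point.
For $\phi\in C_c^\infty(\C)$, set $v(\gamma)=\phi(\gamma z_0)$.
The translates of a small disk in $\Omega$ are disjoint and have finite total area, so $\sum_\gamma\operatorname{diam}(\gamma D)^2<\infty$ for every compact $D\subset\Omega$.
Consequently, $v$ has finite energy and $\phi|_\Omega-u_v\in W^{1,2}(S)$.
The periods of $d\phi|_\Omega$ thus lie in $\cZ(V,G)$.

Set $C=H(V,G)$, and let $m$ be the indicator function of the part of $\Omega$ lying over $C$.
By~\eqref{eq:Criterion}, the periods of $m\,d\phi$ also lie in $\cZ(V,G)$.
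The cup product vanishes on $\cZ(V,G)$, because $\Sigma$ bounds $V$.
So~\eqref{eq:Cup} gives $\int m\,d\phi_1\wedge d\phi_2=0$ for all $\phi_1,\phi_2$.
By Lemma~\ref{lem:Constant}, $m=1$ on $\Omega$.
This means that $C=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rigidity}]
Let $G$ be generated by the two images in the pro-$p$ completion.
Proposition~\ref{prop:Hyperbolic} and Lemma~\ref{lem:Invariance} give
\[ \pi_1(V_0)=H(V_0,G)=H(V_1,G), \]
and the last group lies in the image of $\pi_1(V_1)$.
If the hypotheses are symmetric, we obtain an isomorphism $\pi_1(V_0)\cong\pi_1(V_1)$ that commutes with the maps from $\pi_1(\Sigma)$.
Both manifolds are aspherical, so the identity of $\Sigma$ extends to a homotopy equivalence.
By Waldhausen's theorem, this map is homotopic rel boundary to a homeomorphism~\cite[Theorem 13.6]{Hempel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Milnor}]
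With the zero framing, the exteriors of $L$ and $L'$ are irreducible fillings of the same surface $\Sigma$.
The group $\pi_1(\Sigma)$ is generated by the bottom meridians and the longitudes.
By Stallings' theorem, the nilpotent quotients of both link groups are free nilpotent on the bottom meridians.
The Milnor invariants determine the longitudes in these quotients.
So the exteriors are $p$-equivalent for every $p$, and each group has kernel $\gamma_\omega$ in its pro-$p$ completion.

Suppose that $\gamma_\omega=1$.
A subgroup $\Z^2$ would have a basis whose leading terms in the graded free Lie ring are linearly independent.
Such terms have nonzero bracket, so there is no such subgroup, and the exterior is hyperbolic.
Theorem~\ref{thm:Rigidity} now applies.
Finally, a homeomorphism of exteriors rel boundary extends over the strands to a homeomorphism of $D^2\times I$ rel boundary, and this is isotopic to the identity.
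\end{proof}

\subsection{Arbitrary fillings}
\label{sub:Kleinian}
We now apply the uniformisation theorem to the core.

\begin{proof}[Proof of Theorem~\ref{thm:Core}]
Set $G=\ol\pi(V)$ and $H=\core(V)$.
Item (3) is Proposition~\ref{prop:Hyperbolic}.
For (2), map the common pro-$p$ completion to the inverse limit of its torsion-free nilpotent continuous quotients.
Both $\ol\pi(V)$ and $\ol\pi(V')$ inject into the image, because a finitely generated torsion-free nilpotent group embeds in its pro-$p$ completion, which is torsion-free.
Lemma~\ref{lem:Invariance} identifies the two cores there.

We turn to (1).
The image of $\pi_1(\Sigma)$ in $G$ is infinite, since $H_1(\Sigma;\Q)\to H_1(V;\Q)$ is nonzero.
By Poincar\'e duality over the skew field $\cD G$, the image of $H^1(V;\cD G)\to H^1(\Sigma;\cD G)$ has dimension $g-1$.
By Lemma~\ref{lem:NilpotentCocycles}, it is also the image of $H^1(G;\cD G)$.
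Proposition~\ref{prop:GroupLagrangian} thus yields a Dirichlet Lagrangian $E$ on the $G$-cover $S$ of $\Sigma$.
The same lemma shows that $L=h(\cZ(V,G))$.

The space $\cZ(V,G)$ contains the kernel of $h$.
So~\eqref{eq:Criterion} says that the part of $S$ over a subgroup $C$ splits $E$ exactly when $H\subset C$.
The group $G$ permutes the blocks and is transitive on the components of $S$.
Hence the block $B$ of the base component is the part of $S$ over its stabiliser, and this stabiliser is $H$.

Let $f\colon B\to\CP$ be a chart.
By Theorem~\ref{thm:Uniformisation}, there is a homomorphism $\rho\colon H\to\PSL$ with $f\circ\gamma=\rho(\gamma)\circ f$.
The action on the open set $f(B)$ is free and properly discontinuous, so $\rho$ is faithful and discrete.
Since $f(B)/H=\Sigma$ is closed, $f(B)$ is a union of components of the domain of discontinuity.
It has full measure, so it is the entire domain.

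It remains to show that $H$ is finitely generated.
Write $H$ as an increasing union of finitely generated subgroups $H_n$ that contain the image of $\pi_1(\Sigma)$.
For any subgroup $C$ containing this image, map $\pi_1(V)$ to the two factors of $G*_CG$.
We obtain two copies of $P(V,G)$.
They are equal if and only if $H\subset C$, because the factors intersect in $C$.
Hence the number $\delta$ of Remark~\ref{rem:Ranks} vanishes for $G*_HG$.
The locally indicable groups $G*_{H_n}G$ converge to $G*_HG$ as marked groups.
By (R1) and (R2), the corresponding numbers $\delta$ are integers that tend to zero.
Therefore $H=H_n$ for large $n$.
\end{proof}

\section{Concordances from a fibered knot}
\label{sec:Fibered}

In this section, we prove Theorem~\ref{thm:Knots}.
In Subsection~\ref{sub:Double}, we double the concordance along $X_K$ to obtain a fibered boundary.
In Subsection~\ref{sub:Injective}, we show that the fiber injects.
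In Subsection~\ref{sub:Monodromy}, we use the monodromy to determine the blocks.

\subsection{The double of a concordance}
\label{sub:Double}
Let $F$ be the fiber of $J$, let $\varphi$ be its monodromy, and set $\pi=\pi_1(F)$.
Write $\mu$ and $\lambda$ for the meridian and the longitude.
Let $\Pi_n$ be the quotient of $\pi_1(W)$ by the $n$-th term of its rational derived series.
We have $\Pi=G\rtimes\langle\mu\rangle$ and $\Pi_n=G_n\rtimes\langle\mu\rangle$ for $n\geq1$.
Denote the images of the two knot groups by $\Pi_J,\Pi_K\subset\Pi$, and the infinite cyclic cover of $W$ by $N$.
Recall that $H_*(N;\Q)$ is finite dimensional, and that $t-1$ acts invertibly in positive degrees~\cite{Milnor}.

\begin{lemma}\label{lem:SolvableCocycles}
The spaces $W$ and $X_K$ are acyclic over $\cD\Pi$.
Every cocycle $\pi_1(N)\to\cD G$ factors through $G$.
\end{lemma}
\begin{proof}
Both spaces have the rational homology of the meridian, so they are acyclic over each $\cD\Pi_n$~\cite[Proposition 2.10]{COT}.
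The first assertion follows from (R2).
By (R3), the module $H_1(N;\cD G)=H_1(W;\cD G[t^{\pm1}])$ is then finitely generated and torsion.
So the cocycles $\pi_1(N)\to\cD G$ form a right vector space of finite dimension $r$.

Arrange a basis into a row vector $\mathbf c\colon\pi_1(N)\to(\cD G)^r$.
Conjugation by $\mu$ preserves the space of cocycles, so
\[ \mathbf c(\mu x\mu^{-1})=\mu\,\mathbf c(x)\,\mu^{-1}M \]
for an invertible matrix $M$ over $\cD G$.
Let $G$ act on $(\cD G)^r$ by left multiplication, and let $\mu$ act by $\xi\mapsto\mu\xi\mu^{-1}M$.
Then $\mathbf c$ extends to a cocycle on $\pi_1(W)$ that vanishes on $\mu$.

Suppose that $\mathbf c(x)\neq0$ for some $x\in\ker(\pi_1(W)\to\Pi)$.
Since $\pi_1(W)$ is finitely presented, we can specialise $M$ and $\mathbf c$ as in Subsection~\ref{sub:Specialisation}.
This gives a homomorphism $\pi_1(W)\to(\cD G_n)^r\rtimes\Pi_n$ that does not kill $x$.
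Any such homomorphism factors through $\Pi_{n+1}$, which is a contradiction.
\end{proof}

\begin{construction}\label{cons:Double}
Set $W'=W\cup_{X_K}-W$, and let $N'$ be its infinite cyclic cover.
The boundary of $W'$ fibers with fiber $\Sigma=F\cup_\lambda F'$, where $F'=-F$, and with monodromy $\varphi\cup\varphi$.
The group $\pi_1(W')$ maps onto the locally indicable group
\[ \Pi':=\Pi*_{\Pi_K}\Pi=\Gamma\rtimes\langle\mu\rangle, \]
where $\Gamma$ is the kernel of the map to $\Z$.
Let $\tau$ be conjugation by $\mu$ on $\Gamma$.
We choose conventions so that $\pi_1(\Sigma)\to\Gamma$ intertwines the monodromy with $\tau$.
\end{construction}

The next proposition is Milnor duality, with the additional information that the Lagrangian comes from the group.

\begin{proposition}\label{prop:Milnor}
The class $[\Sigma]$ vanishes in $H_2(\Gamma;\Q)$, and the kernel of $H_1(\Sigma;\cD\Gamma)\to H_1(\Gamma;\cD\Gamma)$ is a Lagrangian of the twisted intersection form.
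The kernel of $H_1(\Sigma;\Q)\to H_1(N';\Q)$ is also a Lagrangian.
\end{proposition}
\begin{proof}
Since $W'$ is a homology circle, $t-1$ is invertible on $H_2(N';\Q)$.
The invariant class $[\Sigma]$ therefore vanishes there.
Hence, for either system of coefficients, the image of $H^1(N')\to H^1(\Sigma)$ is isotropic.

Set $R=\cD\Gamma[t^{\pm1}]$.
By Lemma~\ref{lem:SolvableCocycles} and the Mayer--Vietoris sequence, $W'$ is acyclic over $\cD\Pi'$.
So the dimensions over $\cD\Gamma$
\[ w_i=\dim H_i(W';R),\qquad m_i=\dim H_i(\partial W';R)=\dim H_i(\Sigma;\cD\Gamma) \]
are finite.
Poincar\'e duality and the universal coefficient theorem over $R$ give $\dim H_i(W',\partial W';R)=w_{3-i}$.
Cut the exact sequence of the pair at the kernel $Z$ of $H_1(\partial W';R)\to H_1(W';R)$.
Taking alternating sums in the two halves, we get
\begin{align*}
\dim Z&=m_2-w_0+w_1-w_2+w_3,\\
m_1-\dim Z&=m_0-w_0+w_1-w_2+w_3.
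\end{align*}
As $m_0=m_2$, the space $Z$ has half dimension, so it is a Lagrangian.
The same count works over $\Q[t^{\pm1}]$.

The module $\cD\Gamma$ is a left vector space over each of the two copies of $\cD G$.
By Lemma~\ref{lem:SolvableCocycles}, a cocycle $\pi_1(N')\to\cD\Gamma$ thus vanishes on both copies of $\ker(\pi_1(N)\to G)$.
These normally generate the kernel of $\pi_1(N')\to\Gamma$.
So $H^1(N';\cD\Gamma)=H^1(\Gamma;\cD\Gamma)$, and $Z$ is the kernel in the statement.
\end{proof}

\subsection{Injectivity of the fiber}
\label{sub:Injective}
This is the only place where we use that $J$ is anisotropic.
We need Maskit's planarity theorem~\cite{MaskitPlanar}: the subgroup defining a regular planar cover of an oriented surface of finite type is normally generated by powers of finitely many disjoint simple closed curves.

\begin{lemma}\label{lem:Injective}
The homomorphism $\pi\to G$ is injective.
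\end{lemma}
\begin{proof}
Let $Y\subset\pi$ be the kernel.
Loops in the corresponding cover of $F$ define classes in the Lagrangian $Z$.
Since $\Z\Gamma$ embeds in $\cD\Gamma$, all their intersection numbers vanish, and the cover is planar.
As $G$ is torsion-free, Maskit's theorem shows that $Y$ is normally generated by disjoint simple closed curves $y_1,\dots,y_k$, each nontrivial in $\pi$.
Suppose that $k\geq1$.

The kernel of $H_1(F;\Q)\to H_1(N;\Q)$ is invariant, and it is isotropic by Proposition~\ref{prop:Milnor}.
It is therefore zero.
So each $y_i$ bounds a subsurface $F_i\subset F$ of positive genus.

Write $\gamma_j$ for the lower central series.
Use the intersection form to regard $(\gamma_2\pi/\gamma_3\pi)\otimes\Q=\Lambda^2H_1(F;\Q)$ as a space of endomorphisms of $H_1(F;\Q)$.
Up to a scalar, the class of $y_i$ is the orthogonal projection onto $H_1(F_i;\Q)$.
These projections span the same subspace $T$ as the image of $Y$, so $T$ is $\varphi$-invariant.
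The projection onto $\sum_iH_1(F_i;\Q)$ lies in $T$, because it is the sum of the projections for the outermost $F_i$.
It is determined by $T$, so it is a nonzero vector fixed by $\varphi$.

The map $\Lambda^2H_1(F;\Q)\to\Lambda^2H_1(N;\Q)$ is injective, and we have the exact sequence
\[ H_2(N;\Q)\to\Lambda^2H_1(N;\Q)\to(\gamma_2\pi_1(N)/\gamma_3\pi_1(N))\otimes\Q\to0. \]
Every torsion-free nilpotent quotient of $\pi_1(N)$ factors through $G$.
Thus $T$ maps to zero on the right, and lands in the image of $H_2(N;\Q)$.
But $t-1$ is invertible on this image, so it has no nonzero fixed vector.
Hence $k=0$.
\end{proof}

\subsection{The monodromy determines the blocks}
\label{sub:Monodromy}
We first state the results from Teichm\"uller theory that we need.
\medbreak
Since $J$ is hyperbolic, $\varphi$ is pseudo-Anosov.
By Bers~\cite{BersExtremal}, the interior of $F$ has a conformal structure of finite type for which $\varphi$ is isotopic to a Teichm\"uller map.
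This map has constant dilatation $\kappa>1$, and its Beltrami coefficient is a positive multiple of $\ol q/|q|$ for an integrable holomorphic quadratic differential $q$.
For any conformal structure of finite type, a self-map in this homotopy class has dilatation at least $\kappa$.
By Teichm\"uller's uniqueness theorem, a self-map attaining $\kappa$ is a Teichm\"uller map.

Next, consider a finitely generated Kleinian group with a simply connected invariant component $\Omega_0$.
Its accidental parabolics are represented by a finite system of disjoint essential non-peripheral curves on the quotient of $\Omega_0$.
If there are none, then either $\Omega_0$ is the whole domain of discontinuity, or the group is quasi-Fuchsian~\cite{BersBoundaries,MaskitBoundaries}.

Finally, a conformal embedding between connected Riemann surfaces of finite type extends over the punctures, so it misses only finitely many points.

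\begin{proof}[Proof of Theorem~\ref{thm:Knots}]
The injectivity of $\pi_1(X_J)\to\Pi$ follows from Lemma~\ref{lem:Injective}.
We regard $\pi$ and $\pi'=\pi_1(F')$ as subgroups of $\Gamma$.
Give the interior of $F$ the conformal structure above, and give the interior of $F'$ the conjugate structure.
By Propositions~\ref{prop:Milnor} and~\ref{prop:GroupLagrangian}, in the pinched case, we obtain a Dirichlet Lagrangian $E$ on a union $S$ of hyperbolic planes.
Let $S_0$ and $S_0'$ be the base components over $F$ and $F'$, whose stabilisers are $\pi$ and $\pi'$.
Let $B$ be the block of $S_0$.

\begin{claim}\label{claim:Parity}
The block $B$ contains a component $S_1$ over $F'$.
\end{claim}
Otherwise, by $\Gamma$-invariance, the part of $S$ over $F$ is a union of blocks, so it splits $E$.
The projection $L_F$ of $L$ to $\cH_F$ then satisfies $\cH_F=L_F\oplus*L_F$.
Its dimension is $-\chi(F)/2=g(J)-\frac12$.
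This is not an integer, contrary to Proposition~\ref{prop:GroupLagrangian}. \claimbox

Lift the isotopies from the monodromy to the Teichm\"uller maps on $F$ and $F'$.
This gives a quasiconformal map $\psi\colon S\to S$ that preserves $S_0$ and $S_0'$, and satisfies $\psi\circ\gamma=\tau(\gamma)\circ\psi$.
If $v$ has finite energy, then so does $v\circ\tau$.
The function $u_v\circ\psi-u_{v\circ\tau}$ vanishes near the cusps, and lies in $W^{1,2}(S)$.
As $\psi$ also preserves $\ol{dC_c^\infty}$, and the same applies to $\psi^{-1}$, we have $\psi^*E=E$.
In particular, $\psi(B)=B$.

Let $f\colon B\to\CP$ be a chart.
Theorem~\ref{thm:Uniformisation} provides a representation $\rho\colon\pi\to\PSL$ and a quasiconformal map $\Psi$ such that
\[ f\circ x=\rho(x)\circ f,\qquad f\circ\psi=\Psi\circ f,\qquad \Psi\rho(x)\Psi^{-1}=\rho(\tau(x)) \]
for $x\in\pi$.
Since $f(B)$ has full measure, $\Psi$ has dilatation $\kappa$ almost everywhere.

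\begin{claim}
The representation $\rho$ is quasi-Fuchsian.
\end{claim}
The group $\pi$ acts freely and properly discontinuously on the disk $\Omega_0=f(S_0)$, with quotient of finite type.
So $\rho$ is discrete and faithful, and $\Omega_0$ is the complement of a discrete set in a component of the domain of discontinuity.
That set is empty, because $\Omega_0$ is conformally a disk.
The map $\Psi$ preserves $\Omega_0$ and conjugates parabolics to parabolics.
The system of accidental parabolic curves is therefore $\varphi$-invariant, and hence empty.
The open set $f(S_1)$ is disjoint from $\ol{\Omega_0}$, which contains the limit set.
So $\Omega_0$ is not the whole domain of discontinuity. \claimbox

Let $\Omega_1$ be the other component of the domain of discontinuity of $\rho(\pi)$.
It contains $f(S_1)$.
Write $S_1=\gamma S_0'$ with $\gamma\in\Gamma$.

\begin{claim}\label{claim:TwoDisks}
We have $\pi\subset\gamma\pi'\gamma^{-1}$ and $B=S_0\sqcup S_1$.
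\end{claim}
The map $\Psi$ descends to a self-map of $\Omega_1/\pi$ that induces $\tau$ and has dilatation $\kappa$.
This is the least possible value, so it is a Teichm\"uller map.
Let $q_1$ be its quadratic differential.
On $S_1$, the differential $f^*q_1$ and the lift of the differential of $F'$ define the same Beltrami coefficient.
Their ratio is meromorphic and positive, so it is a constant.

Set $C=\pi\cap\gamma\pi'\gamma^{-1}$.
Since $f$ is injective on $B$, it embeds $S_1/C$ in $\Omega_1/\pi$.
The latter has finite $|q_1|$-area, so the cover $S_1/C$ of the interior of $F'$ has finite degree.
Hence $S_1/C$ has finite type, and it misses only finitely many points of $\Omega_1/\pi$.
The union of the $\pi$-translates of $f(S_1)$ is thus the complement of a discrete set in $\Omega_1$.
This union is connected, so $\pi$ preserves $S_1$.
Moreover, $f(S_0)\cup f(S_1)$ is dense in $\CP$, which leaves no room for another component. \claimbox

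Finally, consider the Bass--Serre tree of $\Pi'=\Pi*_{\Pi_K}\Pi$.
Let $o$ and $o'$ be the vertices fixed by the first and the second factor.
The group $\Pi_J=\pi\rtimes\langle\mu\rangle$ fixes $o$.
By Claim~\ref{claim:TwoDisks}, $\pi$ fixes $\gamma o'$.
The same claim gives $\psi(S_1)=S_1$, that is, $\tau(\gamma)\in\gamma\pi'$.
Therefore $\mu\gamma o'=\tau(\gamma)o'=\gamma o'$.

So $\Pi_J$ fixes both $o$ and $\gamma o'$.
These vertices lie in different orbits, so they are distinct, and $\Pi_J$ fixes an edge at $o$.
The stabiliser of such an edge is a conjugate of $\Pi_K$ in $\Pi$.
\end{proof}

\end{document}
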